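\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE\bf Diagonal forms of $q$-Cartan matrices\\[1ex]
for spin blocks of symmetric groups}
\end{center}
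\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The spin blocks of the double covers of the symmetric groups carry a grading,
which comes from quiver Hecke superalgebras of type $A^{(2)}_{2n}$.
Their $q$-Cartan matrices are Gram matrices of the quantum Shapovalov form on
the basic representation. We determine these matrices up to unimodular
equivalence over $\Z[q,q^{-1}]$, for every odd quantum characteristic and every
weight. Although this ring is not a principal ideal domain, there is always a
diagonal form, and its entries are explicit products of cyclotomic polynomials
indexed by multipartitions. The result follows from a normal form theorem for a
family of plethystic substitutions on symmetric functions. We diagonalize these
substitutions at each maximal ideal, using Witt vector coordinates, and glue the
local bases by strong approximation.
\medskip

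\noindent
MSC-Classification: 20C30, 20C25, 17B37, 05E05, 15A21
\end{abstract}

\section{Introduction}

This paper is about normal forms of graded Cartan matrices. The $q$-Cartan
matrix of a graded algebra records the graded dimensions of the homomorphism
spaces between its indecomposable projective modules. Two square matrices $C,C'$
over a commutative ring are called {\em unimodularly equivalent} if $C'=PCQ$
with $P,Q$ invertible over that ring.

Our starting point is the work of Bessenrodt and Holm~\cite{BHo} on gentle and
skewed-gentle algebras. Instead of computing a determinant, they keep the
variable $q$ and look for a diagonal form over the polynomial ring itself.
They find one, with one factor $1-(-q)^k$ for each $k$-cycle with full zero
relations. A diagonal form of this kind need not exist in general. When it does,
it gives the determinant, the cokernel and the invariant factors of all integral
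specializations at once. We carry out this programme for the spin blocks of
symmetric groups.

For the ordinary blocks of symmetric groups and their Hecke algebras the subject
has a long history. K\"ulshammer, Olsson and Robinson~\cite{KOR} conjectured the
invariant factors of the ungraded Cartan matrices. After work of Hill~\cite{Hi}
and of Bessenrodt and Hill~\cite{BHi}, the conjecture was proved by
Evseev~\cite{Ev}. Graded determinants were computed by Ando, Suzuki and
Yamada~\cite{ASY} and by Tsuchioka~\cite{Ts}. Evseev and Tsuchioka~\cite{ET}
conjectured a diagonal form over $\Z[q,q^{-1}]$. They proved it over
$\Q[q,q^{-1}]$ and after specializing $q$ to a nonzero rational number. Their
paper is the closest predecessor of the present one.

Much less has been known on the spin side. Let $h=2n+1\geq 3$. Kang, Kashiwara
and Tsuchioka~\cite{KKT} introduced the level one cyclotomic quiver Hecke
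superalgebras of type $A^{(2)}_{h-1}$. Up to Morita superequivalence and a
Clifford factor, these are the spin blocks of symmetric groups when $h$ is the
characteristic of the ground field. In general they describe Hecke--Clifford
superalgebras in quantum characteristic~$h$. We call them {\em graded spin
blocks}. Each has a bar-weight $N\geq 0$. Brundan and Kleshchev~\cite{BK} found
the ungraded Cartan determinants, and Tsuchioka~\cite{Ts} pointed out the
corresponding graded problem. Fayers~\cite{Fa} found the canonical basis in
certain weight spaces. To our knowledge no normal form for the $q$-Cartan
matrices has been obtained, nor was it known whether they have a diagonal form.

We write $(a,b)$ for the greatest common divisor, $\Phi_d$ for the $d$-th
cyclotomic polynomial, and $m_k(\lambda)$ for the multiplicity of $k$ in a
partition~$\lambda$. Put
$$
D_h(\lambda)=\prod_{k\ \mathrm{odd}}\ \
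\prod_{\substack{d\ \mathrm{even}\\ (d,h)\,\nmid\, k}}
\Phi_d(-q^2)^{\lfloor 2(d,h)\,m_k(\lambda)/d\rfloor}.
$$
Here is our main result.
\medskip

{\bf Theorem 1.} {\em
Let $h=2n+1\geq 3$. The $q$-Cartan matrix of a graded spin block of bar-weight
$N$ is unimodularly equivalent over $\Z[q,q^{-1}]$ to the diagonal matrix with
entries $D_h(\lambda^{(1)})$, where $(\lambda^{(1)},\ldots,\lambda^{(n)})$ runs
through the $n$-tuples of partitions of total size~$N$.
}
\medskip

The same statement holds for the Gram matrix of the Shapovalov form on every
weight space of the basic representation of $U_q(A^{(2)}_{2n})$, and we prove it
in that form. It has the following consequences.
\medskip

{\bf Corollary 1.} {\em
With $t=-q^2$ and $(\lambda^{(1)},\ldots,\lambda^{(n)})$ as in Theorem~1, the
determinant of the $q$-Cartan matrix is, up to a unit,
$$
\prod_{(\lambda^{(1)},\ldots,\lambda^{(n)})}\ \prod_{k\geq 1}
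\left(\frac{1+t^{hk}}{1+t^k}\right)^{m_k(\lambda^{(1)})}.
$$
}

For positive integers $a,b$ let $a_{[b]}$ be the largest divisor of $a$ all of
whose prime factors divide~$b$.
\medskip

{\bf Corollary 2.} {\em
The Cartan matrix at $q=1$ is unimodularly equivalent over $\Z$ to the diagonal
matrix with entries
$$
\prod_{k\ \mathrm{odd}} \left(\frac{h}{(h,k)}\right)^{m_k}
(m_k!)_{[h/(h,k)]},\qquad m_k=m_k(\lambda^{(1)}).
$$
}

Theorem~1 comes from a result on symmetric functions. Let $\Sym_N$ be the group
of integral symmetric functions of degree $N$, and let $\pp_k$ be the power sums.
For $\theta\in\Z[t]$ let $T_\theta$ be the substitution
$\pp_k\mapsto\theta(t^k)\pp_k$. A nonempty set $\D$ of divisors of $\ell$ is
{\em upward closed} if $c\in\D$ and $c\mid c_1\mid\ell$ imply $c_1\in\D$. For
$d\geq 1$ put
\begin{equation}\label{eq:Sd}
d'=\frac{d}{(d,\ell)},\qquad
S_d=\left\{k\geq 1\ :\ \frac{(d,\ell)}{(d,\ell,k)}\in\D\right\}.
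\end{equation}

{\bf Theorem 2.} {\em
Let $\ell$ be even, let $\D$ be an upward closed set of divisors of $\ell$ none
of which divides $\ell/2$, and let $\theta=\prod_{c\in\D}\Phi_c$. For every $N$,
the matrix of $T_\theta$ on $\Sym_N\otimes\Z[t]$ is unimodularly equivalent over
$\Z[t]$ to the diagonal matrix with entries
$$
D(\lambda)=\prod_{d\geq 1}\ \prod_{k\in S_d}
\Phi_d(t)^{\lfloor m_k(\lambda)/d'\rfloor},\qquad \lambda\vdash N .
$$
}

The spin blocks correspond to $\theta=(1+t^h)/(1+t)$ with $t=-q^2$. The sign is
essential: the substitution $t\mapsto -t$ does not commute with $t\mapsto t^k$
for even $k$, so the spin matrices do not arise from the ordinary ones by a
change of variable.

The proof of Theorem~2 has a local and a global part. At each maximal ideal of
$\Z[t]$ we diagonalize $T_\theta$ in coordinates which depend on the residue
characteristic. These are Joyal's coordinates on Witt vectors~\cite{Jo}, and our
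recursion is modelled on the construction of $q$-divided powers in
\cite{Pr} and~\cite{BS}. Local diagonal forms do not glue automatically, because
of class groups of orders in products of cyclotomic fields. We show that the
determinants which measure this obstruction are all equal to~$1$. Strong
approximation then gives a global basis, as in the classical theory of genera of
lattices.
\medskip

The paper is arranged as follows. Section~\ref{Sec-def} contains the facts on
symmetric functions that we need. Theorem~2 is proved in
Section~\ref{Sec-cyclo}. In Section~\ref{Sec-spin} we deduce Theorem~1 and its
corollaries. The appendix treats the case $h=3$ in small weights.

\section{Symmetric functions, substitutions and coordinates}\label{Sec-def}

Let $\Sym=\Z[e_1,e_2,\ldots]$ be the ring of symmetric functions, where the
$e_k$ are the elementary symmetric functions; see~\cite{Ma}. Put $R=\Z[t]$.
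We identify a partition with its sequence of multiplicities
$m=(m_1,m_2,\ldots)$. We write $|m|=\sum km_k$, and $x^m=\prod x_k^{m_k}$ for
any sequence $(x_k)$ of ring elements.

For $r\geq 1$ let $\psi^r$ be the ring endomorphism of $\Sym\otimes R$ which
raises $t$ and all the variables to the $r$-th power. Thus
$\psi^r(\pp_k)=\pp_{rk}$ and $\psi^r\psi^s=\psi^{rs}$. For a prime $p$ we have
$\psi^p(F)\equiv F^p \pmod p$ for all~$F$.

We need substitutions in several sets of variables $X_i$. For a matrix $M$ over
$\Z[t,t^{-1}]$ let $T_M$ be the algebra homomorphism, linear over this ring, with
$$
T_M(\pp_k(X_i))=\sum_j M_{ij}(t^k)\,\pp_k(X_j).
$$
If $M_{ij}=\sum_a c_{ija}t^a$, then $T_M$ sends the series
$E_i(z)=\sum_k e_k(X_i)z^k$ to $\prod_{j,a}E_j(t^az)^{c_{ija}}$. So $T_M$ is
defined over $\Z[t,t^{-1}]$, and over $R$ if $M$ is. By evaluating on power sums
one sees that
\begin{equation}\label{eq:functor}
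T_{MM'}=T_{M'}T_M,\qquad T_M^{*}=T_{M^{\mathrm{tr}}}.
\end{equation}
Here $*$ is the adjoint for the Hall scalar product, in which the products of
Schur functions are orthonormal. For a $1\times1$ matrix $(\theta)$ we get
$T_\theta$, and $T_\theta$ commutes with every~$\psi^r$.
\medskip

\noindent
{\bf Definition.} A {\em coordinate system} is a sequence of elements
$x_k\in\Sym_k$, $k\geq1$, such that $x_k-e_k\in\Z[e_1,\ldots,e_{k-1}]$ and
$x_k\in\Q[\pp_j : j\mid k]$ for all~$k$.

\begin{lemma}\label{lem:coord}
{\rm (a)} The elements $w_k$ defined by
$\sum_{k\geq0} e_kz^k=\prod_{k\geq1}(1+w_kz^k)$ form a coordinate system.

{\rm (b)} For every prime $p$ there is a coordinate system $(x_k)$ with
$\psi^p(x_k)=x_k^p\pm p\,x_{pk}$ for all~$k$.
\end{lemma}

\proof
(a) The first condition follows by comparing coefficients. Logarithmic
differentiation gives
$(-1)^{k-1}\pp_k=\sum_{j\mid k}(-1)^{k/j-1}j\,w_j^{k/j}$, and the second
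condition follows by induction.

(b) Put $x_k=w_k$ if $p\nmid k$, and define recursively
$$x_{pk}=(-1)^{k(p-1)}\,\frac{\psi^p(x_k)-x_k^p}{p}\in\Sym .$$
This lies in $\Q[\pp_j : j\mid pk]$. Modulo the square of the augmentation ideal
of $\Sym\otimes\Q$ we have $e_k\equiv(-1)^{k-1}\pp_k/k$. Hence
$x_k\equiv e_k$ implies $x_{pk}\equiv e_{pk}$.
\qed

Let $x$ be a coordinate system and $r\geq1$. Write a partition as $m=ra+b$ with
$0\leq b_k<r$ for all $k$, and put
$$\beta_{x,r}(m)=\psi^r(x^a)\,e^b .$$

\begin{lemma}\label{lem:basis}
The $\beta_{x,r}(m)$ with $|m|=N$ form a $\Z$-basis of $\Sym_N$. Its transition
matrix to the basis $(e^m)$ has determinant~$1$.
\end{lemma}

\proof
The element $x^a$ is $e^a$ plus a combination of products of a larger number of
$e_k$'s. So it is enough to prove the assertion for the family $\psi^r(e^a)e^b$.
Order the monomials in the variables lexicographically. Then $\psi^r(e^a)e^b$
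and $e^m$ have the same leading monomial, with coefficient~$1$. Its exponent is
the partition conjugate to~$m$. Both families are therefore unitriangular with
respect to the monomial symmetric functions.
\qed

\section{Cyclotomic substitutions}\label{Sec-cyclo}

In this section we prove Theorem~2. Let $\D$ be an upward closed set of divisors
of $\ell$, let $\theta=\prod_{c\in\D}\Phi_c$ and $T=T_\theta$. The parity
assumption in Theorem~2 will only be used in the very last step.

The sets $S_d$ in (\ref{eq:Sd}) depend only on $(d,\ell)$. As $\D$ is upward
closed, $S_d$ contains the divisors of each of its elements, and
$S_d\subseteq S_{d_1}$ if $d\mid d_1$. Let $\zeta_d$ be a primitive $d$-th root
of unity. The order of $\zeta_d^{\,r}$ divides $\ell$ if and only if $d'\mid r$,
and $\zeta_d^{\,d'}$ has order $(d,\ell)$. Hence
\begin{equation}\label{eq:roots}
\Phi_d\mid\theta(t^r)\quad\Longleftrightarrow\quad r=d'k\ \mbox{ with }\ k\in S_d .
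\end{equation}
All roots of $\theta(t^r)$ are simple. If $x$ is a coordinate system, then
$\psi^{d'}(x_k)$ is a polynomial without constant term in the $\pp_{d'j}$ with
$j\mid k$. Since $\Phi_d$ is monic, it follows that
\begin{equation}\label{eq:div}
T(\psi^{d'}(x_k))\in\Phi_d\cdot(\Sym\otimes R)\qquad\mbox{for } k\in S_d .
\end{equation}
We put
$$
j_d(m)=\sum_{k\in S_d}\lfloor m_k/d'\rfloor,\qquad
D(m)=\prod_d\Phi_d^{\,j_d(m)},\qquad \Delta=\prod_{|m|=N}D(m).
$$

\begin{lemma}\label{lem:det}
The determinant of $T$ on $\Sym_N\otimes R$ is~$\Delta$.
\end{lemma}

\proof
In the basis of power sums $T$ is diagonal. By (\ref{eq:roots}) its determinant
is a product of cyclotomic polynomials in which $\Phi_d$ has exponent
$\sum_{|m|=N}\sum_{k\in S_d}m_{d'k}$. Let $P(z)$ be the generating function for
partitions. For fixed $k$, both $\sum_m m_{d'k}z^{|m|}$ and
$\sum_m\lfloor m_k/d'\rfloor z^{|m|}$ are equal to
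$P(z)\sum_{i\geq1}z^{id'k}$. So the exponent is $\sum_{|m|=N}j_d(m)$.
\qed

Let $A$ be a commutative $R$-algebra. We call an $A$-basis $(F_m)_{|m|=N}$ of
$\Sym_N\otimes A$ {\em adapted} if $T(F_m)$ is divisible by $D(m)$ for all~$m$.
If $A$ is a domain containing $R$, Lemma~\ref{lem:det} shows that the elements
$T(F_m)/D(m)$ then form a basis as well. Thus Theorem~2 amounts to the existence
of an adapted basis over~$R$.

It is easy to satisfy the condition for one $d$ at a time. Put
$\beta_d(m)=\beta_{w,d'}(m)$. By Lemma~\ref{lem:basis} this is a $\Z$-basis of
$\Sym_N$. By (\ref{eq:div}), $T(\beta_d(m))$ is divisible by $\Phi_d^{\,j_d(m)}$.
So $\beta_d$ is adapted over the discrete valuation ring $\Q[t]_{(\Phi_d)}$.

Let $(F_m)$ be any adapted basis over this ring, and write
$F_m=\sum_{\tilde m}\beta_d(\tilde m)g_{\tilde m,m}$. Applying $T$ we see that
$\Phi_d^{\,j_d(m)}$ divides $\Phi_d^{\,j_d(\tilde m)}g_{\tilde m,m}$. Hence
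$g(\zeta_d)$ is block triangular, with one diagonal block for each value of
$j_d$. We call the determinants of these blocks the {\em layer determinants} of
$(F_m)$ at~$d$. They lie in $\Q(\zeta_d)$.

The next result is the local part of the proof.

\begin{prop}\label{prop:local}
Let $\m$ be a maximal ideal of $R$ with $t\notin\m$. There is an adapted basis
over $\OO=R_\m$ whose layer determinants at $d$ are equal to $1$ for every $d$
with $\Phi_d\in\m$.
\end{prop}

\proof
Let $p$ be the characteristic of the finite field $R/\m$, and let $f$ be the
order of $t$ in it. Then $\Phi_d\in\m$ if and only if $d$ is one of the numbers
$d_i=fp^i$, $i\geq0$. Let $p^v$ be the $p$-part of $\ell$, and put
$s(i)=\max(i-v,0)$. We have
$$
d_i'=f'p^{s(i)},\qquad
S_{d_0}\subseteq\cdots\subseteq S_{d_v}=S_{d_{v+1}}=\cdots .
$$
Put $u_0=t^f-1$ and $u_i=(t^{fp^i}-1)/(t^{fp^{i-1}}-1)$ for $i\geq1$. Then $u_i$
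is $\Phi_{d_i}$ times a unit of $\OO$, and
$$
\psi^p(u_0)=u_0u_1,\qquad \psi^p(u_i)=u_{i+1}\ \ (i\geq1),\qquad
u_j\equiv p \!\!\pmod{u_i}\ \ (i<j).
$$
Since $\psi^p$ is the $p$-th power map modulo $p$, it extends to
$\Sym\otimes\OO$ and keeps this property there. Let $(x_k)$ be as in
Lemma~\ref{lem:coord}(b), and put $y_k=\psi^{f'}(x_k)$. These elements are
algebraically independent, and $\psi^p(y_k)=y_k^p\pm p\,y_{pk}$.
\smallskip

{\em Step 1.} We construct homogeneous elements
$Y_{k,j}\in\OO[y_k,y_{pk},y_{p^2k},\ldots]$, for $k\geq1$ and $j\geq0$, with the
following properties.

(i) The monomial $y_k^{p^j}$ occurs in $Y_{k,j}$ with coefficient~$1$.

(ii) If $k\in S_{d_i}$ and $j\geq s(i)$, then $T(Y_{k,j})$ is divisible by
$\Phi_{d_i}^{\,p^{j-s(i)}}$.

(iii) If $k\in S_{d_i}$ and $j\geq s(i)$, then
$Y_{k,j}\equiv\psi^{d_i'}(x_k)^{p^{j-s(i)}}\pmod{\Phi_{d_i}}$.
\smallskip

If $k\notin S_{d_v}$ we take $Y_{k,j}=y_k^{p^j}$. Otherwise let $i_0\leq v$ be
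minimal with $k\in S_{d_{i_0}}$. Put
$$G_0=u_{i_0}u_{i_0+1}\cdots u_v,\qquad G_{j+1}=u_{v+j+1}\,G_j^{\,p}.$$
Let $\varepsilon=u_{i_0}$ if $i_0\geq1$ and $\varepsilon=1$ if $i_0=0$, and put
$\gamma=\varepsilon G_0^{\,p-1}$. We have $\psi^p(G_0)=G_0u_{v+1}/\varepsilon$,
and induction on $j$ gives
\begin{equation}\label{eq:G}
G_{j+1}=u_{v+j+1}\,G_j^{\,p}=\gamma^{p^j}\psi^p(G_j).
\end{equation}
As $G_j$ is monic and $\psi^p(G_j)\equiv G_j^{\,p}\pmod p$, it follows that
$u_{v+j+1}\equiv\gamma^{p^j}\pmod p$. The ring $R[y_k,y_{pk},\ldots]$ is stable
under $\psi^p$, which induces the $p$-th power map on it modulo~$p$. Therefore
\begin{equation}\label{eq:rec}
Z_0=y_k,\qquad
Z_{j+1}=\frac{u_{v+j+1}\,Z_j^{\,p}-\gamma^{p^j}\psi^p(Z_j)}{p}
\end{equation}
defines homogeneous elements of that ring.

We claim that $G_j$ divides $T(Z_j)$ in $\Sym\otimes\OO$. For $j=0$ this is
(\ref{eq:div}), because $d_i'=f'$ for $i\leq v$. If $T(Z_j)=G_jW$, then
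(\ref{eq:G}) gives
$$T(Z_{j+1})=G_{j+1}\cdot\frac{W^p-\psi^p(W)}{p},$$
and the fraction lies in $\Sym\otimes\OO$. This proves the claim. Note that
$u_i$ has exponent $p^{j-s(i)}$ in $G_j$ if $i\geq i_0$ and $j\geq s(i)$.

Next put $W_s=\psi^{p^s}(y_k)$. Let $i\geq i_0$ and $j\geq s=s(i)$. We claim that
in $\Sym\otimes\Q[t]$ the element $Z_j$ is congruent modulo $u_i$ to a
$\Q[t]$-multiple of $W_s^{\,p^{j-s}}$. If $s=0$, then $\gamma\equiv0$ and
$u_{v+j+1}\equiv p$ modulo $u_i$. So $Z_{j+1}\equiv Z_j^{\,p}$, and therefore
\begin{equation}\label{eq:levelv}
Z_j\equiv y_k^{p^j}\pmod{u_i}\qquad (i_0\leq i\leq v).
\end{equation}
For $s\geq1$ we use induction on $j$. Consider $Z_{j+1}$, where $j+1\geq s$.
Modulo $u_{i-1}$ the element $Z_j$ is a multiple of $W_{s-1}^{\,p^{j+1-s}}$.
Since $u_i$ divides $\psi^p(u_{i-1})$, the second term in (\ref{eq:rec}) is a
multiple of $W_s^{\,p^{j+1-s}}$ modulo~$u_i$. The first term vanishes modulo
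$u_i$ if $s=j+1$. If $s\leq j$, it has the required form by induction. This
proves the second claim.

Let $\kappa_j\in R$ be the coefficient of $y_k^{p^j}$ in $Z_j$. By
(\ref{eq:levelv}) we have $\kappa_j\equiv1\pmod{u_v}$, so $\kappa_j$ is a unit
of~$\OO$. Put $Y_{k,j}=Z_j/\kappa_j$. Then (i) holds, and (ii) follows from the
first claim. The monomial $y_k^{p^j}$ has coefficient $1$ in $W_s^{\,p^{j-s}}$,
and $W_{s(i)}=\psi^{d_i'}(x_k)$. So (iii) follows from the second claim.
\smallskip

{\em Step 2.} Write $m=f'a+b$ with $0\leq b_k<f'$, and expand
$a_k=\sum_j a_{k,j}p^j$ in base~$p$. Put
$$F_m=e^b\prod_{k,j}Y_{k,j}^{\,a_{k,j}} .$$
Order the monomials in the $y_k$ lexicographically, with $y_1>y_2>\cdots$. By (i)
the product $\prod Y_{k,j}^{\,a_{k,j}}$ is $y^a$ plus smaller monomials. Hence
$(F_m)$ arises from the basis $\beta_{x,f'}(m)=y^ae^b$ by a unitriangular matrix.
By Lemma~\ref{lem:basis}, $(F_m)$ is a basis, and
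\begin{equation}\label{eq:total}
\mbox{its transition matrix to each $\beta_d$ has determinant $1$, in every degree.}
\end{equation}
We have $\sum_{j\geq s(i)}a_{k,j}p^{j-s(i)}=\lfloor m_k/d_i'\rfloor$. So by (ii),
$T(F_m)$ is divisible by $\Phi_d^{\,j_d(m)}$ for each $d=d_i$. These $\Phi_d$ are
distinct primes of the factorial ring $\OO$, and all other cyclotomic polynomials
are units. Thus $(F_m)$ is adapted.
\smallskip

{\em Step 3.} Fix $d=d_i$, put $r=d'$ and $S=S_d$, and work in
$\Sym\otimes\Q(\zeta_d)$ with $t=\zeta_d$. Call $m$ {\em reduced} if $j_d(m)=0$.
Every $m$ can be written uniquely as $m=rc+m^\circ$, with $c$ supported on $S$
and $m^\circ$ reduced. Then $j_d(m)=\sum_k c_k$. By the definition of $\beta_d$
and by (iii),
\begin{equation}\label{eq:product}
\beta_d(m)=\psi^r(w^c)\,\beta_d(m^\circ),\qquad F_m=\psi^r(x^c)\,F_{m^\circ}.
\end{equation}
Let $J$ be the ideal generated by the $\psi^r(w_k)$ with $k\in S$. The first
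equation shows that $J^j$ is spanned by the $\beta_d(m)$ with $j_d(m)\geq j$.

For $k\in S$ the difference $x_k-w_k$ is a polynomial, without constant or linear
terms, in the $w_l$ with $l\mid k$. All these $l$ lie in~$S$. Hence
$\psi^r(x^c)\equiv\psi^r(w^c)$ modulo $J^{j+1}$, where $j=\sum_k c_k$.

Let $U_M$ be the square matrix which expresses the $F_{m^\circ}$ of degree $M$ in
terms of the $\beta_d(m^\circ)$ modulo~$J$. By (\ref{eq:product}), the $j$-th
diagonal block in degree $N$ is the direct sum of the matrices $U_{N-r|c|}$, over
all $c$ supported on $S$ with $\sum_kc_k=j$ and $r|c|\leq N$. Multiplying over
all $j$ and using (\ref{eq:total}), we get
$$\prod_c\det U_{N-r|c|}=1\qquad\mbox{for all }N .$$
The factor for $c=0$ is $\det U_N$. So $\det U_N=1$ for all $N$, by induction.
Therefore all layer determinants at $d$ are equal to~$1$.
\qed

We now glue the local bases. Let $N\geq1$ and $\bar R=R/\Delta R$. As $\Delta$
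is monic, $\bar R$ is a free $\Z$-module of finite rank.

\begin{prop}\label{prop:glue}
There is an adapted basis over $\bar R$.
\end{prop}

\proof
Write $\Delta=\prod\Phi_d^{\,\nu_d}$ with all $\nu_d>0$. Then
$\bar R\otimes\Q=\prod_d\Q[t]/(\Phi_d^{\,\nu_d})$. Let $\beta$ be the basis over
$\bar R\otimes\Q$ whose $d$-th component is~$\beta_d$. It is adapted.

Let $\E$ be the ring of matrices $g$ over $\bar R$, indexed by the partitions of
$N$, with
$$g_{\tilde m,m}\in\frac{D(m)}{\gcd(D(m),D(\tilde m))}\,\bar R .$$
For $A=\Z_p$, $\Q$ or $\Q_p$, right multiplication by a unit of $\E\otimes A$
takes adapted bases over $\bar R\otimes A$ to adapted bases. Conversely, if $A$
is a field, any two adapted bases over $\bar R\otimes A$ differ by a unit of
$\E\otimes A$. To see this, lift them to the localization of $A[t]$ at an
irreducible factor of~$\Delta$. The lifts are adapted since $D(m)$ divides
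$\Delta$, and one argues as for $\beta_d$ above.

Taking the diagonal blocks of the matrices $g(\zeta_d)$ gives a surjective
homomorphism
$$\E\otimes\Q\longrightarrow\prod_{d,j}\Mat_{r_{d,j}}(\Q(\zeta_d))$$
with nilpotent kernel. Here $r_{d,j}$ is the number of partitions $m$ of $N$ with
$j_d(m)=j$. Let $H$ be the algebraic group over $\Q$ formed by the units all of
whose diagonal blocks have determinant~$1$. It is an extension of a product of
Weil restrictions of special linear groups by a unipotent group. By the strong
approximation theorem, $H(\Q)$ is dense in the group $H(\mathbb{A}_f)$ of finite
adelic points; see \cite[\S7.1 and Theorem~7.12]{PR}.

For a prime $p$, the ring $\bar R\otimes\Z_p$ is the product of the completions
of $\bar R$ at its maximal ideals above~$p$. None of these contains $t$, since
$\Delta(0)=\pm1$. So Proposition~\ref{prop:local} gives an adapted basis over
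$\bar R\otimes\Z_p$ of the form $\beta g_p$, with $g_p\in H(\Q_p)$. For all but
finitely many $p$ we have $\bar R\otimes\Z_p=\prod_d\Z_p[t]/(\Phi_d^{\,\nu_d})$.
Then $\beta$ itself is an adapted basis over this ring, and we take $g_p=1$.

By density there is $g\in H(\Q)$ with $g_p^{-1}g\in(\E\otimes\Z_p)^\times$ for
all~$p$. Then $\beta g=(\beta g_p)(g_p^{-1}g)$ is an adapted basis over
$\bar R\otimes\Z_p$ for every~$p$. Hence it is an adapted basis over~$\bar R$.
\qed

\noindent
{\bf Proof of Theorem 2.}
Assume now that $\ell$ is even and that no element of $\D$ divides $\ell/2$. If
$k$ is even, then $(d,\ell)/(d,\ell,k)$ divides $\ell/2$. So the sets $S_d$
contain only odd numbers, and $D(m)$ does not depend on the even parts of~$m$.

Let $N\geq4$. Then $D$ takes the same value on the two partitions $(4,1^{N-4})$
and $(2,2,1^{N-4})$. Let $P$ be the matrix whose columns express an adapted basis
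over $\bar R$ in the basis $(e^m)$. The ring $\bar R$ is noetherian of
dimension~$1$, so it has stable rank at most~$2$. By Bass's theorem~\cite{Ba} we
can write $P=P_1P_2$. Here $P_1$ is a product of elementary matrices, and $P_2$
lies in the copy of $\GL_2(\bar R)$ belonging to the two partitions just named.

As these two partitions have the same $D$, the columns of $P_1=PP_2^{-1}$ still
form an adapted basis. Lift the elementary factors of $P_1$ to~$R$. This gives a
basis over $R$, and it is adapted because every $D(m)$ divides~$\Delta$.

The case $N=0$ is trivial, so let $1\leq N\leq3$. Every partition $m\neq(1^N)$
of $N$ has distinct parts. For these, $D(m)$ divides $T(w^m)$ by (\ref{eq:div}).
It remains to find $F\in\Sym_N\otimes R$ such that $D(1^N)$ divides $T(F)$ and
the coefficient of $w_1^N$ in $F$, with respect to the basis $(w^m)$, is~$1$.

The coefficients of $w_1^N$ in all $F$ with $D(1^N)\mid T(F)$ form an ideal
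$\mathfrak{a}$ of $R$. It contains $D(1^N)$, so a maximal ideal
$\m\supseteq\mathfrak{a}$ cannot contain~$t$. The coefficient in question is the
value of $F$ at the variables $(1,0,0,\ldots)$. At this point $e_1=y_1=1$ and
$y_k=0$ for $k>1$, in the notation of Proposition~\ref{prop:local}. So the
element $F_{(1^N)}$ constructed there has value~$1$. Clearing denominators, we
find that $\mathfrak{a}\not\subseteq\m$. Hence $\mathfrak{a}=R$.
\qed

\begin{remark}{\rm
The passage through local bases has a concrete reason. The $e_k$ behave
triangularly under all the $\psi^r$, but in general they do not satisfy
(\ref{eq:div}). For $\theta=\Phi_6$ we have $5\in S_6$, while $T(e_5)$ is a
nonzero multiple of $\pp_2\pp_3$ at $t=\zeta_6$. The coordinates of
Lemma~\ref{lem:coord}(b) satisfy (\ref{eq:div}), but they are built to be
triangular for a single prime.
}\end{remark}

\begin{example}{\rm
Some hypothesis on $\theta$ is needed. Take $\theta=(1+t)^2$ and $N=2$. Over
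$\Q[t]$ the operator $T_\theta$ is diagonal, with the coprime entries $\Phi_2^4$
and $\Phi_4^2$. A diagonal form over $\Z[t]$ would therefore be, up to signs,
$\diag(\Phi_2^4,\Phi_4^2)$ or $\diag(1,\Phi_2^4\Phi_4^2)$. At $t=-1$ the greatest
common divisor of the entries would be $4$ or~$1$. But at $t=-1$ we have
$T_\theta(e_1^2)=0$ and $T_\theta(e_2)=4e_2-2e_1^2$, so it is~$2$.
}\end{example}

\section{Spin blocks}\label{Sec-spin}

Let $h=2n+1\geq3$, $\mathcal{A}=\Z[q,q^{-1}]$ and $t=-q^2$. Let $V$ be the basic
representation of $U_q(A^{(2)}_{2n})$, with highest weight $\Lambda_0$ and highest
weight vector $v_+$. The parameter is normalized so that $q_i=q$ at the short
simple root. Let $V_{\mathcal A}$ be the $\mathcal{A}$-form generated from $v_+$
by the divided powers $F_i^{(r)}$. The Shapovalov form is the symmetric bilinear
form with $(v_+,v_+)=1$ and $(F_ix,y)=(x,q_i^{-1}K_iE_iy)$, for which distinct
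weight spaces are orthogonal.

We use the following known results.
\smallskip

(1) The weights of $V$ are the $\sigma\Lambda_0-N\delta$, with $\sigma$ in the
Weyl group and $N\geq0$. Here $\delta$ is the null root, and $N$ is the
bar-weight. See \cite[\S12.6]{Kac} and~\cite{KL}.
\smallskip

(2) Over an algebraically closed field of characteristic different from $2$, the
graded spin blocks are indexed by the weights of~$V$. Take the Grothendieck group
of graded projective supermodules of such a block, with the parity shift acting
trivially. It is the corresponding weight space of $V_{\mathcal A}$. Under this
identification the graded dimension of homomorphism spaces is the Shapovalov
form, up to a power of $q$ and the bar involution in one argument. See
\cite{KKO} and~\cite{KL}. So the $q$-Cartan matrix is unimodularly equivalent
over $\mathcal{A}$ to a Gram matrix of that weight space.
\smallskip

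(3) The module $V$ embeds in a Fock space whose basis is the set of $h$-strict
partitions~$\alpha$. The Shapovalov form is the restriction of the form for which
this basis is orthogonal and
$$
(\alpha,\alpha)=b_{\alpha^{(0)}}(t),\qquad\mbox{where}\quad
b_\lambda(t)=\prod_{k\geq1}\ \prod_{i=1}^{m_k(\lambda)}(1-t^i).
$$
Here $\alpha^{(0)}$ consists of the parts of $\alpha$ divisible by $h$, each
divided by~$h$. See \cite{KMPY} and~\cite{KL}.
\smallskip

(4) For each $N$ there is a Rouquier weight of bar-weight~$N$. The $h$-strict
partitions of this weight are labelled by their bar-quotients
$(\alpha^{(0)},\ldots,\alpha^{(n)})$, which are all the $(n+1)$-tuples of
partitions of total size~$N$. The canonical basis vectors $G(\mu)$ of this weight
form an $\mathcal{A}$-basis of the weight space of $V_{\mathcal A}$. They are
labelled by the tuples $\mu=(\mu^{(0)},\ldots,\mu^{(n-1)},\emptyset)$. By the
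main theorem of Fayers~\cite{Fa}, the coefficient of $\alpha$ in $G(\mu)$ is
$$
q^{2\sum_i i(|\alpha^{(i)}|-|\mu^{(i)}|)}
\sum K^{-1}_{\alpha^{(0)}\sigma^{(0)}}(t)
\prod_{i=1}^n c^{\alpha^{(i)}}_{\sigma^{(i)}\tau^{(i)}}\,
c^{\mu^{(i-1)}}_{\sigma^{(i-1)}\,\tau^{(i)\prime}} .
$$
The sum is over all partitions
$\sigma^{(0)},\ldots,\sigma^{(n-1)},\tau^{(1)},\ldots,\tau^{(n)}$, with
$\sigma^{(n)}=\emptyset$. The prime denotes conjugation, and the $c$'s are
Littlewood--Richardson coefficients. The inverse Kostka polynomials are defined
by the expansion $P_\lambda=\sum_\sigma K^{-1}_{\lambda\sigma}(t)s_\sigma$ of the
Hall--Littlewood functions.
\medskip

The first lemma is standard (compare~\cite{Ts}). We include the short argument.

\begin{lemma}\label{lem:weyl}
The Gram matrices of two weight spaces of $V_{\mathcal A}$ of the same bar-weight
are unimodularly equivalent over~$\mathcal{A}$.
\end{lemma}

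\proof
By (1) it suffices to compare two weights related by the $i$-th simple
reflection. Lusztig's symmetries $T'_{i,1}$ and $T'_{i,-1}$ give isomorphisms
between the two weight spaces of $V_{\mathcal A}$. Let $\eta,\tilde\eta$ be
killed by $E_i$ and have $i$-weight $j+k$. By \cite[Proposition~5.2.2]{Lu},
$$T'_{i,\pm1}(F_i^{(j)}\eta)=(-1)^jq_i^{\pm(jk+j)}F_i^{(k)}\eta .$$
Moreover, $(F_i^{(j)}\eta,F_i^{(j)}\tilde\eta)$ is $q_i^{jk}(\eta,\tilde\eta)$
times the balanced Gaussian binomial coefficient of $j+k$ over~$j$. This is
symmetric in $j$ and~$k$. Strings of different lengths are orthogonal. Hence
$(T'_{i,1}x,T'_{i,-1}y)=(x,y)$ for all $x,y$ in the weight space.
\qed

Let $C$ be the symmetric tridiagonal $n\times n$ matrix with diagonal
$(1-t+t^2,\,1+t^2,\ldots,1+t^2)$ and with all entries next to the diagonal equal
to~$-t$.

\begin{lemma}\label{lem:rouquier}
In a Rouquier weight space of bar-weight $N$, the Gram matrix of the canonical
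basis is the matrix of $T_C$ on the degree $N$ part of $\Sym^{\otimes n}$, in the
basis of products of Schur functions, evaluated at $t=-q^2$.
\end{lemma}

\proof
We treat $t$ as an indeterminate and use plethystic notation. On the symmetric
functions in $X_0,\ldots,X_n$ consider the form
$\{F,F'\}=\langle T_B(F),F'\rangle$, where $\langle\ ,\ \rangle$ is the Hall
product and $B=\diag(1-t,1,\ldots,1)$.

Put $\tilde Q_\lambda=Q_\lambda[X_0/(1-t)]$, where $Q_\lambda=b_\lambda P_\lambda$.
By \cite[III.4 and III.6]{Ma} we have
$$
\{\tilde Q_\lambda,\tilde Q_\nu\}=\delta_{\lambda\nu}\,b_\lambda(t),\qquad
s_\sigma(X_0)=\sum_\lambda K^{-1}_{\lambda\sigma}(t)\,\tilde Q_\lambda .
$$
By (3), the map
$\alpha\mapsto\tilde Q_{\alpha^{(0)}}\prod_{i=1}^n s_{\alpha^{(i)}}(X_i)$ is
therefore an isometry.

In a nonzero term of (4) the power of $q$ equals $(-t)^{\sum_i|\tau^{(i)}|}$. We
also have
$$
s_\nu[X-tY]=\sum_{\sigma,\tau}c^{\nu}_{\sigma\tau'}\,(-t)^{|\tau|}s_\sigma(X)s_\tau(Y).
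$$
So the isometry sends $G(\mu)$ to
$$
\prod_{i=0}^{n-1}s_{\mu^{(i)}}[X_i-tX_{i+1}]
=T_M\Big(\prod_{i=0}^{n-1}s_{\mu^{(i)}}(X_i)\Big).
$$
Here $M$ is the $n\times(n+1)$ matrix with $M_{ii}=1$, $M_{i,i+1}=-t$ and zeros
elsewhere. By (\ref{eq:functor}) the Gram matrix is the matrix of
$T_M^*T_BT_M=T_{MBM^{\mathrm{tr}}}$, and $MBM^{\mathrm{tr}}=C$.
\qed

The next step, which first reduces the small matrix $C$, follows \cite{Hi}
and~\cite{ET}.
\medskip

\noindent
{\bf Proof of Theorem 1.}
The leading principal minors of $C$ satisfy $c_0=1$, $c_1=1-t+t^2$ and
$c_i=(1+t^2)c_{i-1}-t^2c_{i-2}$. Hence
$$\det C=1-t+t^2-\cdots+t^{2n}=\frac{1+t^h}{1+t}=:\theta .$$
Deleting the first row and the last column of $C$ leaves a triangular matrix with
diagonal entries~$-t$, which is invertible over $\Z[t,t^{-1}]$. So
$PCQ=\diag(\theta,1,\ldots,1)$ for suitable $P,Q\in\GL_n(\Z[t,t^{-1}])$.

By (\ref{eq:functor}) the maps $T_P$ and $T_Q$ are invertible, and $T_C$ is
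unimodularly equivalent to $T_\theta\otimes1\otimes\cdots\otimes1$. In degree $N$
this operator is a direct sum. It contains one copy of $T_\theta$ on $\Sym_s$ for
each $s\leq N$ and each $(n-1)$-tuple of partitions of total size $N-s$.

We have $\theta=\prod_{c\in\D}\Phi_c$, where $\D=\{2g : g\mid h,\ g>1\}$. This is
an upward closed set of divisors of $\ell=2h$, and none of its elements
divides~$h$. So Theorem~2 applies. For odd $d$ the set $S_d$ is empty. For even
$d$ we have
$$d'=\frac{d}{2(d,h)},\qquad S_d=\{k\ \mathrm{odd} : (d,h)\nmid k\}.$$
Thus $D(\lambda)$ becomes $D_h(\lambda)$ at $t=-q^2$. The theorem now follows
from Lemmas~\ref{lem:weyl} and~\ref{lem:rouquier} together with~(2).
\qed

\noindent
{\bf Proof of the corollaries.}
By Lemma~\ref{lem:det} we have
$\prod_{\lambda\vdash s}D(\lambda)=\prod_{\lambda\vdash s}\prod_k\theta(t^k)^{m_k(\lambda)}$
for each~$s$. This gives Corollary~1.

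For Corollary~2 put $q=1$, so that $t=-1$. Let $d$ be even with $(d,h)>1$. Then
$\Phi_d(-1)=p$ if $d=2p^i$ for a prime $p\mid h$, and $\Phi_d(-1)=1$ otherwise.
Let $p^v$ and $p^u$ be the $p$-parts of $h$ and of an odd number~$k$. If
$u\geq v$, then $k$ contributes no factor~$p$. If $u<v$, it contributes $p$ with
exponent
$$
\sum_{i>u}\big\lfloor m_k/p^{\max(i-v,0)}\big\rfloor
=(v-u)\,m_k+\sum_{s\geq1}\lfloor m_k/p^s\rfloor .
$$
The last sum is the exponent of $p$ in $m_k!$, and the formula follows.
\qed

\section{Appendix: The case $h=3$ in small weights}

Let $h=3$, so that $n=1$, $\ell=6$ and $\theta=\Phi_6$. Write
$\varphi_r=\Phi_{6r}(-q^2)$. Theorem~1 gives the diagonal entries
$$
D_3(\lambda)=\prod_{(k,6)=1}\ \prod_{r\geq1}
\varphi_r^{\lfloor m_k(\lambda)/r\rfloor},\qquad\lambda\vdash N .
$$

For $N=2$ we can check this directly, in a weight space which is not of Rouquier
type. With the Fock space action of~\cite{Fa}, the canonical basis of weight
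$\Lambda_0-2\delta$ consists of
\begin{align*}
F_0F_1F_0^{(2)}F_1F_0v_+&=(3,2,1)+q\,(3,3)+(q^2+q^4)(4,2)+q^2(5,1)+q^3(6),\\
F_1F_0^{(3)}F_1F_0v_+&=(4,2)+q^4(5,1).
\end{align*}
Put $z=q^2$, so that $\varphi_1=1+z+z^2$ and $\varphi_2=1-z^2+z^4$. By~(3) the
Gram matrix is
$$
\begin{pmatrix}\varphi_1^2 & z\varphi_1\\ z\varphi_1 & 1+z^4\end{pmatrix}.
$$
Its determinant is $\varphi_1^2\varphi_2$. Subtracting $z^{-1}(1-z+z^2)$ times
the first row from the second row produces the unit $-z^2$ in the lower right
corner. So the diagonal form has the entries $1$ and $\varphi_1^2\varphi_2$.
These are $D_3(2)$ and $D_3(1,1)$.

The same degree illustrates the recursion (\ref{eq:rec}). Take
$\m=(2,1+t+t^2)$ and $k=1$. Then $p=2$, $f=3$ and $v=i_0=1$, and we get
$$
Z_1=\frac{(1+t^6)\,e_1^2-(1+t^3)^2\,\pp_2}{2},\qquad
Y_{1,1}=e_1^2-t^{-3}(1+t^3)^2e_2 .
$$
This element equals $\pp_1^2$ at $t=\zeta_6$ and $\pp_2$ at $t=\zeta_{12}$, as
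property~(iii) requires.

Finally, for $N=5$ the diagonal form is as follows.
$$
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
\lambda & (5) & (4,1) & (3,2) & (3,1^2) & (2^2,1) & (2,1^3) & (1^5)\\
\hline
D_3(\lambda) & \varphi_1 & \varphi_1 & 1 & \varphi_1^2\varphi_2 & \varphi_1 &
\varphi_1^3\varphi_2\varphi_3 & \varphi_1^5\varphi_2^2\varphi_3\varphi_4\varphi_5\\
\hline
q=1 & 3 & 3 & 1 & 9 & 3 & 81 & 729\\
\hline
\end{array}
$$
The largest entry at $q=1$ is the order of a Sylow $3$-subgroup of $S_{15}$,
which is a defect group of these blocks.

\begin{thebibliography}{99}

\bibitem{ASY}
M.~Ando, T.~Suzuki, H.-F.~Yamada,
Combinatorics for graded Cartan matrices of the Iwahori--Hecke algebra of type $A$,
Ann.\ Comb.\ 17 (2013) 427--442

\bibitem{Ba}
H.~Bass, $K$-theory and stable algebra,
Publ.\ Math.\ IH\'ES 22 (1964) 5--60

\bibitem{BHi}
C.~Bessenrodt, D.~Hill,
Cartan invariants of symmetric groups and Iwahori--Hecke algebras,
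J.\ London Math.\ Soc.\ (2) 81 (2010) 113--128

\bibitem{BHo}
C.~Bessenrodt, T.~Holm,
$q$-Cartan matrices and combinatorial invariants of derived categories for
skewed-gentle algebras, Pacific J.\ Math.\ 229 (2007) 25--47

\bibitem{BS}
B.~Bhatt, P.~Scholze, Prisms and prismatic cohomology,
Ann.\ of Math.\ (2) 196 (2022) 1135--1275

\bibitem{BK}
J.~Brundan, A.~Kleshchev, Cartan determinants and Shapovalov forms,
Math.\ Ann.\ 324 (2002) 431--449

\bibitem{Ev}
A.~Evseev, Generalised Cartan invariants of symmetric groups,
Trans.\ Amer.\ Math.\ Soc.\ 367 (2015) 2823--2851

\bibitem{ET}
A.~Evseev, S.~Tsuchioka,
On graded Cartan invariants of symmetric groups and Hecke algebras,
Math.\ Z.\ 285 (2017) 177--213; arXiv:1503.00921

\bibitem{Fa}
M.~Fayers, Comparing Fock spaces in types $A^{(1)}$ and $A^{(2)}$,
Algebr.\ Comb.\ 6 (2023); arXiv:2207.01879

\bibitem{Hi}
D.~Hill, Elementary divisors of the Shapovalov form on the basic representation
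of Kac--Moody algebras, J.\ Algebra 319 (2008) 5208--5246

\bibitem{Jo}
A.~Joyal, $\delta$-anneaux et vecteurs de Witt,
C.\ R.\ Math.\ Rep.\ Acad.\ Sci.\ Canada 7 (1985) 177--182

\bibitem{Kac}
V.~G.~Kac, Infinite dimensional Lie algebras, 3rd ed.,
Cambridge University Press, 1990

\bibitem{KKO}
S.-J.~Kang, M.~Kashiwara, S.-j.~Oh,
Supercategorification of quantum Kac--Moody algebras,
Adv.\ Math.\ 242 (2013) 116--162; part II, Adv.\ Math.\ 265 (2014) 169--240

\bibitem{KKT}
S.-J.~Kang, M.~Kashiwara, S.~Tsuchioka, Quiver Hecke superalgebras,
J.\ Reine Angew.\ Math.\ 711 (2016) 1--54

\bibitem{KMPY}
M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen, C.~M.~Yung,
Perfect crystals and $q$-deformed Fock spaces,
Selecta Math.\ 2 (1996) 415--499

\bibitem{KL}
A.~Kleshchev, M.~Livesey,
RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras,
Mem.\ Amer.\ Math.\ Soc.; arXiv:2201.06870

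\bibitem{KOR}
B.~K\"ulshammer, J.~B.~Olsson, G.~R.~Robinson,
Generalized blocks for symmetric groups, Invent.\ Math.\ 151 (2003) 513--552

\bibitem{Lu}
G.~Lusztig, Introduction to quantum groups, Birkh\"auser, 1993

\bibitem{Ma}
I.~G.~Macdonald, Symmetric functions and Hall polynomials, 2nd ed.,
Oxford University Press, 1995

\bibitem{PR}
V.~Platonov, A.~Rapinchuk, Algebraic groups and number theory,
Academic Press, 1994

\bibitem{Pr}
J.~P.~Pridham, On $q$-de Rham cohomology via $\Lambda$-rings,
Math.\ Ann.\ 375 (2019) 425--452

\bibitem{Ts}
S.~Tsuchioka, Graded Cartan determinants of the symmetric groups,
Trans.\ Amer.\ Math.\ Soc.\ 366 (2014) 2019--2040; arXiv:1205.0185

\end{thebibliography}
\end{document}
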